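\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
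\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title[Brownian phase up to exponential times]{Brownian phase approximation up to exponential times for mean field systems in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-field systems, limit cycles, phase diffusion, strong approximation, FitzHugh--Nagumo model}
\subjclass[2020]{60K35, 60F17, 35Q84, 82C31}

\begin{document}

\begin{abstract}
Consider $N$ diffusions coupled through their empirical mean, whose limit Fokker--Planck equation has a linearly stable periodic solution. We construct a Brownian motion with drift such that, for all $t\le e^{cN}$, the empirical measure lies within a distance of order $\sqrt{\log t/N}$ of the periodic solution evaluated at this Brownian motion. Both the error and the range of times are of optimal order. No small parameter is needed, the drift may grow polynomially, and the noise may be degenerate.
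\end{abstract}

\maketitle

\section{Introduction}

\subsection{The particle system}
This paper is about the collective oscillations of the system
\begin{equation}\label{eq:N}
\mathrm dX_{i,t}=\big(\delta F(X_{i,t})-K(X_{i,t}-m_{N,t})\big)\dd t+\sqrt2\,\sigma\dd B_{i,t},\qquad m_{N,t}=\frac1N\sum_{j=1}^NX_{j,t},
\end{equation}
where $i=1,\dots,N$, $F$ is a vector field on $\R^d$, $\delta>0$, and $K,\sigma$ are $d\times d$ matrices. The standard Brownian motions $B_i$ are independent of each other and of the initial configuration. The example to keep in mind is a network of FitzHugh--Nagumo neurons:
\begin{equation}\label{eq:FHN}
F(x_1,x_2)=\Big(x_1-\frac{x_1^3}3-x_2,\ \frac{x_1+\mathsf a-\mathsf bx_2}{\mathsf c}\Big),\qquad \mathsf b,\mathsf c>0 .
\end{equation}
In the kinetic version of this model, noise and interaction act on the voltage $x_1$ only.

\subsection{The mean-field limit}
Write $G(x)=\delta F(x)-Kx$. On bounded time intervals, the empirical measure $\mu_{N,t}=\frac1N\sum_i\delta_{X_{i,t}}$ is approximated by the solution of
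\begin{equation}\label{eq:PDE}
\partial_t\mu_t=\nabla\cdot(\sigma\sigma^\top\nabla\mu_t)-\nabla\cdot\big((G+Km_t)\mu_t\big),\qquad m_t=\int x\,\mu_t(\mathrm dx),
\end{equation}
see \cite{Szn}. Suppose that \eqref{eq:PDE} has a stable periodic solution $\Gamma$. Fluctuations across the orbit are then damped, but those along it accumulate. The long time behavior of $\mu_{N,t}$ is therefore a question about one scalar, its phase.

\subsection{Periodicity and large-time behavior}
Lu\c con and Poquet \cite[Theorem 2.4]{LP} treat the case where $F$ and all its derivatives are bounded, $K$ and $\sigma$ are diagonal and positive, $\delta$ is small, and the initial data have Gaussian moments. They prove that, for $t$ in a fixed interval, $\mu_{N,Nt}$ is at distance $o(1)$ from $\Gamma_{u_0+Nt+v_{N,t}}$, where $v_N$ converges in law to a Brownian motion with drift.

We show that a single Brownian motion describes the phase for exponentially long times. With high probability, and up to an initial transient,
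\begin{equation}\label{eq:informal}
\mu_{N,t}=\Gamma_{u_0+\omega_Nt+a_NW_t/\sqrt N}+O\Big(\sqrt{\log(2+t)/N}\Big)\qquad\text{for all }t\le e^{cN},
\end{equation}
with deterministic $\omega_N$ and $a_N$. No other choice of phase, even one that depends on the whole trajectory, gives an error of smaller order. In particular, an approximation with error $o(1)$ on $[0,t_N]$ holds if and only if $\log t_N=o(N)$. The theorem applies to every linearly stable cycle, whatever the value of $\delta$. It covers \eqref{eq:FHN} without cut-off, in the kinetic version as well; unbounded fields were left open in \cite{LP}. The initial data only need a first moment. We also prove that the limiting diffusion coefficient is positive.

There are two main obstacles. First, $\omega_N$ and $a_N$ must be exact up to exponentially small errors, which no finite expansion in $1/N$ can achieve. We combine such expansions with a rough inversion of the $N$-particle generator, which loses a fixed power of $N$. Second, the phase makes steps of size $N^{-1/2}$ per unit time. A coupling at the Koml\'os--Major--Tusn\'ady rate would thus leave an error $\log t/\sqrt N$, which is not small beyond time $e^{\sqrt N}$. We construct a coupling that gains from the fact that these steps are nearly Gaussian.

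\subsection{Related works}
Diffusion of the phase on the time scale $N$ was proved for plane rotators in \cite{BGP}, and the analogous result for small perturbations of finite-dimensional cycles is in \cite{GPS}. The idea of applying It\^o's formula to the isochron map of \cite{Guc} is taken from \cite{GPS,LP}. Periodic solutions of \eqref{eq:PDE} for small $\delta$ were constructed in \cite{LP18,LPk,LPa}. The last of these also gives linear stability and a $C^2$ isochron map when $F$ is bounded.

Confinement for very long times is known in several settings. For mean-field systems near equilibria, or near circles of equilibria, see \cite{Cop,Ban,CC}. The work \cite{CC} assumes linear stability in Wasserstein distance, as we do, and builds on the Volterra equations of \cite{Cor}. For oscillators and patterns under small external noise, exit estimates and long time averages of the phase are studied in \cite{BM,AM}. These works do not couple the phase with a Brownian motion.

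Logarithmic strong approximation goes back to \cite{KMT}, and was extended to geometrically ergodic Markov chains in \cite{MR}. For independent summands, G\"otze and Zaitsev \cite{GZ} showed that the error improves when the summands are almost Gaussian. Our coupling uses Lindeberg's method for martingales as in \cite{Bol}, dyadic scales as in \cite{KMT}, and the passage from Gaussian integration by parts to a velocity field as in \cite{LNP}. We also borrow the expansion of the generator on functions of measures \cite{CST,DT} and the feedback couplings of \cite{HM,HMS}. The corrected phase of Section \ref{sec:phase} is an analogue of the mean-return-time phase of \cite{CLT}.

\section{Setting and main results}

\subsection{Main hypotheses and notations}
The letters $C,c,\lambda$ denote positive constants that do not depend on $N$ and may change from line to line.

\subsubsection{Main assumptions}
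The following two conditions are in force throughout.
\begin{itemize}
\item[(H1)] $F$ is smooth, $DF$ grows at most polynomially, and $\Ran K\subset\Ran\sigma$. There are positive constants $L,\kappa,C_j$ such that, for all $x,v\in\R^d$, $j\ge2$ and unit vectors $w_3,\dots,w_j$,
\begin{equation}\label{eq:H1}
\begin{gathered}
q_x(v):=L|\sigma^\top v|^2-v\cdot DF(x)v\ \ge\ \kappa|v|^2,\\
|D^jF(x)[v,v,w_3,\dots,w_j]|\le C_j\,q_x(v).
\end{gathered}
\end{equation}
\item[(H2)] $(x-y)\cdot(G(x)-G(y))\le C-c|x-y|^2$ for all $x,y\in\R^d$.
\end{itemize}
The first inequality in \eqref{eq:H1} requires the directions without noise to be contracted. Both conditions hold, for every $\delta>0$, in the setting of \cite{LP}. They also hold for every $\delta>0$ for \eqref{eq:FHN}, if $K$ and $\sigma$ are diagonal and nonnegative, $\sigma_{11}>0$, and $K_{22}=0$ in case $\sigma_{22}=0$. Indeed $q_x(v)\ge\kappa|v|^2+x_1^2v_1^2$ for $L$ large, and (H2) follows from $(s-t)(s^3-t^3)\ge(s-t)^4/4$.

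\subsubsection{Norms}
Let $\mathscr C$ be the space of smooth functions on $\R^d$ whose derivatives of order at least one are bounded. For $k\ge1$, $f\in\mathscr C$ and a linear form $\nu$ on $\mathscr C$ vanishing on constants, set
\[
|f|_k=\max_{1\le j\le k}\|D^jf\|_\infty,\qquad \|\nu\|_k=\sup\{\la\nu,f\ra:\ |f|_k\le1\}.
\]
Let $E_k$ be the closure, for $\|\cdot\|_k$, of the span of the forms $\delta_x-\delta_y$, and let $\cE_k=\delta_0+E_k$. Then $E_1\subset E_2\subset\cdots$, and $\cE_1$ contains the set $\cP_1$ of probability measures with a first moment. On $\cP_1$, the norm $\|\cdot\|_1$ induces the Wasserstein distance $\cW_1$. Mollifying test functions gives
\begin{equation}\label{eq:interp}
\|\mu-\mu'\|_k\le\cW_1(\mu,\mu')\le C\big(\|\mu-\mu'\|_k+\|\mu-\mu'\|_k^{1/k}\big),\qquad\mu,\mu'\in\cP_1 .
\end{equation}
Proposition \ref{prop:flow} shows that the semiflow $S_t$ of \eqref{eq:PDE} on $\cP_1$ extends to a semiflow of smooth maps on each $\cE_k$.

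\subsection{The periodic solution and its isochron map}
Our last hypothesis is Floquet's stability condition.
\begin{itemize}
\item[(H3)] Equation \eqref{eq:PDE} has a solution $(\Gamma_t)_{t\in\R}$ in $\cP_1$ with minimal period $T>0$. The operator $\Phi=DS_T(\Gamma_0)$ on $E_1$ has $1$ as an algebraically simple eigenvalue, and has no other complex eigenvalue of modulus at least $1$.
\end{itemize}
We write $\gamma_t$ for the mean of $\Gamma_t$, and
\[
\cM=\{\Gamma_u:u\in\R\},\qquad\Delta_k(\mu)=\min_u\|\mu-\Gamma_u\|_k,\qquad\cU_k(\eta)=\{\mu\in\cE_k:\Delta_k(\mu)<\eta\}.
\]
The next result shows that (H3) holds in the slow-fast regime of \cite{LP18,LPk,LPa}.

\begin{proposition}\label{prop:slow}
Assume \textup{(H1)}, with $K$ symmetric and nonnegative and $\Ran K=\Ran\sigma$. Let $Y_t=\sqrt2\int_{-\infty}^te^{-K(t-s)}\sigma\dd B_s$ and $\bar F(z)=\E F(z+Y_0)$. Suppose that $\dot z=\bar F(z)$ has a solution $\alpha$ of minimal period $T_\alpha>0$, with $d-1$ Floquet multipliers in the open unit disc. Then for small $\delta$, \textup{(H2)} holds and \eqref{eq:PDE} has a periodic solution such that, as $\delta\to0$,
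\begin{equation}\label{eq:slow}
\delta T\to T_\alpha,\qquad\sup_t|\gamma_t-\alpha_{tT_\alpha/T}|\to0,\qquad\sup_t|\dot\gamma_t|=O(\delta).
\end{equation}
Every family of periodic solutions satisfying \eqref{eq:slow} satisfies \textup{(H3)} for small $\delta$.
\end{proposition}

For \eqref{eq:FHN}, kinetic or not, $\bar F$ is obtained from $F$ by replacing the term $x_1$ of the first component with $(1-\sigma_{11}^2/K_{11})x_1$. It has such a cycle when, for example, $\sigma_{11}^2<K_{11}$ and $\mathsf a,\mathsf b$ are small, since it is then a perturbation of the van der Pol field. The cycle used in \cite{LP} satisfies \eqref{eq:slow} after a time shift, by \cite[Theorem 1.4]{LPa} and the remark following it.

\begin{proposition}\label{prop:iso}
Assume \textup{(H1)--(H3)} and let $k\ge3$. There are $\eta_0>0$ and a map $\Theta:\cU_k(\eta_0)\to\R/T\Z$ such that
\begin{equation}\label{eq:iso}
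\|S_t\mu-\Gamma_{\Theta(\mu)+t}\|_k\le Ce^{-\lambda t}\Delta_k(\mu),\qquad t\ge0 .
\end{equation}
The maps $\Theta$ and $\pi=\Gamma_{\Theta(\cdot)}$ are smooth with bounded derivatives. Each derivative of $S_t-S_t\circ\pi$ tends to zero exponentially fast, uniformly on $\cU_k(\eta_0)$.
\end{proposition}

By \eqref{eq:iso}, $\Theta$ does not depend on $k$, and $\Theta(S_t\mu)=\Theta(\mu)+t$. Put
\[
\phi_u(x)=D\Theta(\Gamma_u)[\delta_x-\delta_0],\qquad\phi^{(2)}_u(x,y)=D^2\Theta(\Gamma_u)[\delta_x-\delta_0,\delta_y-\delta_0].
\]
The map $x\mapsto\delta_x\in\cE_k$ is $C^{k-1}$ with bounded derivatives, and $k$ is arbitrary. Hence these functions are smooth, $\sup_u|\phi_u|_k<\infty$ for every $k$, and $D\Theta(\Gamma_u)=\la\cdot,\phi_u\ra$. We define $b$ and $a\ge0$ by
\begin{equation}\label{eq:ab}
\begin{aligned}
b&=\frac1T\int_0^T\!\!\int\Tr\big(\sigma\sigma^\top\nabla_x\nabla_y\phi_u^{(2)}\big)(x,x)\,\Gamma_u(\mathrm dx)\dd u,\\
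a^2&=\frac2T\int_0^T\la\Gamma_u,|\sigma^\top\nabla\phi_u|^2\ra\dd u .
\end{aligned}
\end{equation}

\subsection{Main results}
Fix an integer $r\ge2+d/2$. We write $\Delta=\Delta_r$, and $\eta_0$ is from now on the radius given by Proposition \ref{prop:iso} for $k=r$.

\begin{theorem}\label{th:main}
Assume \textup{(H1)--(H3)}. Then $a>0$, and there are positive constants $\eta,c,C,\lambda$ and deterministic sequences
\[
\omega_N=1+\frac bN+O(N^{-2}),\qquad a_N=a+O(N^{-1}),
\]
with asymptotic expansions to all orders in $1/N$, such that the following holds for $N$ large. If $\Delta(\mu_{N,0})\le\eta$ almost surely, then on an extension of the probability space there is a standard Brownian motion $W$ such that, for every $z\in[1,cN]$, with probability at least $1-e^{-z}$,
\begin{equation}\label{eq:main}
\Big\|\mu_{N,t}-\Gamma_{\Theta(\mu_{N,0})+\omega_Nt+a_NW_t/\sqrt N}\Big\|_r\le Ce^{-\lambda t}\Delta(\mu_{N,0})+C\sqrt{\frac{z+\log(1+t)}N}
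\end{equation}
for all $t\in[0,e^{cN}]$.
\end{theorem}

\begin{theorem}\label{th:opt}
Assume \textup{(H1)--(H3)}. There are $c,t_*>0$ such that, for $N$ large, every initial condition and every $t\ge t_*$,
\[
\bP\Big(\sup_{s\le t}\Delta(\mu_{N,s})\ge c\min\big(1,\sqrt{\log t/N}\big)\Big)\ge1-t^{-1/2}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{(H1)--(H3)}. Let $\mu_0\in\cP_1$ satisfy $\Delta(S_t\mu_0)\to0$, let $u_0=\Theta(S_t\mu_0)-t$ for $t$ large, and suppose that $\cW_1(\mu_{N,0},\mu_0)\to0$ in probability. There are standard Brownian motions $W^N$ with the following property. For any $s_N\to\infty$ and $t_N\ge2s_N$,
\begin{equation}\label{eq:cor}
\sup_{s_N\le t\le t_N}\cW_1\Big(\mu_{N,t},\Gamma_{u_0+\omega_Nt+a_NW^N_t/\sqrt N}\Big)\longrightarrow0\quad\text{in probability}
\end{equation}
if and only if $\log t_N=o(N)$. If $\mu_0\in\cM$, the supremum may be taken over $[0,t_N]$. If $t_N=o(N^2)$, one may replace $(\omega_N,a_N)$ with $(1+b/N,a)$.
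\end{corollary}

\begin{rem}
\begin{enumerate}
\item Taking $t_N=Nt_f$ gives the dephasing of \cite{LP} in the form $v_{N,t}=bt+aW^N_{Nt}/\sqrt N$, which is exactly a Brownian motion with drift. The result of \cite{LP} is stated in a Gaussian weighted space $H^{-r}_\theta$. Under its hypotheses, \cite[Proposition 3.1]{LP} keeps the centered empirical measure in a compact subset of that space with high probability, so \eqref{eq:cor} also gives convergence in that norm.
\item We do not treat interactions acting on directions without noise, and we do not identify the best constants in Theorems \ref{th:main} and \ref{th:opt}. Outside the regime of Proposition \ref{prop:slow}, the existence of a stable cycle is an assumption.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:first} contains regularity estimates, and Section \ref{sec:close} bounds the distance to $\cM$. In Section \ref{sec:phase} we correct $\Theta$ so that its drift is exactly constant. Section \ref{sec:noise}, which can be read independently, constructs the Brownian coupling. The main results are proved in Section \ref{sec:proof}, and Propositions \ref{prop:iso} and \ref{prop:slow} in the appendices.

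\section{First bounds}\label{sec:first}

This section does not use (H3). For a continuous path $m$ in $\R^d$, let $X^m_{s,t}(x)$ and $P^m_{s,t}$ be the flow and the transition operators of
\begin{equation}\label{eq:one}
\mathrm dX_t=(G(X_t)+Km_t)\dd t+\sqrt2\,\sigma\dd B_t .
\end{equation}
Both \eqref{eq:N} and \eqref{eq:one} have the form $\mathrm dX=U_t(X)\dd t+\sqrt2\,\Sigma\dd B$ on a Euclidean space, with $DU$ independent of $t$. Since $\Ran K\subset\Ran\sigma$, we have $|v\cdot Kw|\le C|\sigma^\top v||w|$, so the terms containing $K$ can be absorbed by increasing $L$. Hence \eqref{eq:H1} holds for $(U,\Sigma)$ in place of $(F,\sigma)$, with a form $q'$ and constants $L',\kappa',C_j'$ that do not depend on $N$ or $m$. In particular $U$ is one-sided Lipschitz. The equation can therefore be solved for each continuous path $B$. The solution is continuous in $(x,B)$, smooth in $x$, and has moments of all orders.

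\begin{lemma}\label{lem:LY}
Let $X_{s,t}$ and $P_{s,t}$ be the flow and the transition operators of \eqref{eq:N} or \eqref{eq:one}. The following bounds are uniform in $N$, $m$ and $s\le t$.
\begin{enumerate}
\item If $j\ge1$ and $t-s\le t_0$, then $|D_x^jX_{s,t}(x)|\le C(j,t_0)$.
\item If $f$ is $C^k$, with bounded derivatives of orders $1,\dots,k$, then so is $P_{s,t}f$, and
\[
\|D^kP_{s,t}f\|_\infty\le e^{-\kappa'(t-s)}\|D^kf\|_\infty+C_k\Big(\sum_{j=1}^{k-1}\|D^jf\|_\infty+\sup_x\sqrt{\Var f(X_{s,t}(x))}\Big).
\]
\item For each $R$ there is $p_R>0$ such that, if $|x-y|\le R$, the laws of $X_{s,t}(x)$ and $X_{s,t}(y)$ have a coupling in which the distance is at most $Re^{-\kappa'(t-s)}$ with probability at least $p_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s=0$, write $X_t=X_{0,t}(x)$, and let $Y^y$ start from $y$ and solve
\[
\mathrm dY=U_t(Y)\dd t-L'\Sigma\Sigma^\top(Y-X)\dd t+\sqrt2\,\Sigma\dd B .
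\]
Then $Y^x=X$ and $|D_yY^y_t|\le e^{-\kappa't}$. A derivative $v$ of order $j$ of $y\mapsto Y^y$, taken in unit directions, solves $\dot v=(DU(Y)-L'\Sigma\Sigma^\top)v+\varrho$. Here $\varrho$ is a sum of terms $D^iU(Y)[v^1,\dots,v^i]$ with $i\ge2$, and the $v^l$ are derivatives of lower order. By polarization, each term is at most $C(q'_Y(v^1)+q'_Y(v^2))|v^3|\cdots|v^i|$. Moreover $\tilde v=e^{\kappa't/2}v$ satisfies
\[
\tfrac{\mathrm d}{\mathrm dt}|\tilde v|^2+q'_Y(\tilde v)\le2e^{\kappa't/2}|\varrho|\,|\tilde v| .
\]
By induction on $j$ we get $\sup_t|\tilde v|^2+\int_0^\infty q'_Y(\tilde v)\dd t\le C$. Without the feedback term, the same computation has an extra term $C|\tilde v|^2$ on the right, and Gr\"onwall's lemma gives (1).

Let $h^y=L'\Sigma^\top(Y^y-X)/\sqrt2$ and $Z^y=\exp(\int_0^th^y\cdot\mathrm dB-\frac12\int_0^t|h^y|^2)$. Girsanov's theorem gives $P_{0,t}f(y)=\E[f(Y_t^y)Z^y]$. All derivatives of $h^y$ in $y$ decay exponentially in time. So $Z^x=1$, and the derivatives of $Z^y$ at $y=x$ are centered and bounded in $L^2$, uniformly in $t$. Differentiating $k$ times at $y=x$ gives (2).

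Finally, the image of $(1\wedge Z^y)\bP$ under $(X_t,Y^y_t)$ has marginals dominated by the two laws in (3), so it can be completed to a coupling. Its mass is bounded below because $\log Z^y$ is bounded in $L^2$ in terms of $R$.
\end{proof}

The next proof is a weak Harris argument in the spirit of \cite{HM,HMS}.

\begin{lemma}\label{lem:mix}
Uniformly in $m$, $x$ and $s\le t$,
\begin{equation}\label{eq:mix}
\Var X^m_{s,t}(x)\le C,\qquad|P^m_{s,t}f|_k\le C_ke^{-\lambda_k(t-s)}|f|_k\quad(f\in\mathscr C,\ k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Take $s=0$. By (H2), independent solutions started from $x$ and $y$ satisfy $\E|X_t-X'_t|^2\le C+e^{-2ct}|x-y|^2$. This bounds the variances and the difference of the means. Hence, for $t$ large, every coupling of the two laws satisfies $\E|X_t-X_t'|\le C_0+|x-y|/2$.

Let $R=4C_0$, $A=2C_0/p_R$ and $[f]=\sup|f(x)-f(y)|/(A+|x-y|)$, and write $P=P^m_{0,t}$. If $|x-y|\ge R$, then $|Pf(x)-Pf(y)|\le(A+\frac34|x-y|)[f]$. If $|x-y|\le R$, Lemma \ref{lem:LY}(3) gives
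\[
|Pf(x)-Pf(y)|\le\big((1-\tfrac{p_R}2)A+\tfrac12|x-y|\big)[f]+Re^{-\kappa't}|f|_1 .
\]
Together with Lemma \ref{lem:LY}(2), this yields
\[
[Pf]\le\vartheta[f]+Ce^{-\kappa't}|f|_1,\qquad|Pf|_1\le C[f]+e^{-\kappa't}|f|_1,
\]
where $\vartheta<1$ and $C$ do not depend on $t$. For $t$ large, the matrix of this system has spectral radius less than one. Iterating proves the case $k=1$. For general $k$, apply Lemma \ref{lem:LY}(2) to $P^m_{0,t/2}(P^m_{t/2,t}f)$ and use induction.
\end{proof}

\begin{proposition}\label{prop:flow}
The semiflow $S_t$ extends to each $\cE_k$. The maps $S_t$ are smooth, and they and their derivatives are bounded on bounded sets, locally uniformly in $t$. If $\mu\in\cP_1$ has all moments, then $t\mapsto S_t\mu$ is $C^1$ in $\cE_3$.
\end{proposition}

\begin{proof}
By transposition, $\mu\mapsto\mu P^m_{0,t}$ acts on $\cE_k$. It is continuous in $t$ for Dirac masses, hence for all $\mu$ by density. Write $Kh=\sqrt2\sigma\hat h$, with $\hat h$ linear in $h$. By Girsanov's theorem,
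\[
P^{m+h}_{0,t}f(x)=\E\Big[f(X^m_{0,t}(x))\,e^{\int_0^t\hat h\cdot\mathrm dB-\frac12\int_0^t|\hat h|^2}\Big].
\]
The weight does not depend on $x$, has mean one, and is a smooth function of $h\in L^2([0,t])$ with values in $L^2(\bP)$. By Lemma \ref{lem:LY}(1) and the variance bound, $(\mu,m)\mapsto\mu P^m_{0,t}$ is therefore smooth, and for $j\ge1$ and $t\le t_0$,
\[
\|D_m^j(\mu P^m_{0,t})[h,\dots,h]\|_k\le C(1+\|\mu-\delta_0\|_k)\,\|h\|^j_{L^2([0,t])} .
\]
The case $j=1$ and Picard iteration show that $m_t=\la\mu P^m_{0,t},\id\ra$ has a unique solution $m(\mu)\in C([0,t_0])$. They also show that the linearized equation is boundedly solvable. The implicit function theorem makes $m(\mu)$ smooth, with derivatives bounded on bounded sets. We set $S_t\mu=\mu P_{0,t}^{m(\mu)}$.

If $\mu$ has all moments, then $\mu_t=S_t\mu$ satisfies
\begin{equation}\label{eq:weak}
\tfrac{\mathrm d}{\mathrm dt}\la\mu_t,f\ra=\big\la\mu_t,(G+Km_t)\cdot\nabla f+\Tr(\sigma\sigma^\top D^2f)\big\ra .
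\end{equation}
The gradient of the integrand is bounded by $|f|_3$ times a polynomial. So the right side is continuous in $t$, uniformly over $|f|_3\le1$.
\end{proof}

Now let $\Gamma$ be any nonconstant $T$-periodic solution in $\cP_1$. By (H2), $P^\gamma_{0,t}|x|^p\le C_p(1+e^{-ct}|x|^p)$. Periodicity and truncation then show that $\Gamma$ has bounded moments of all orders. So $\Gamma$ is $C^1$ in $\cE_3$, and $\dot\Gamma_{u+t}=DS_t(\Gamma_u)\dot\Gamma_u$ never vanishes.

Let $X$ solve \eqref{eq:one} with $m=\gamma$ and $X_t\sim\Gamma_t$, and let $J_{u,t}=D_xX^\gamma_{u,t}(X_u)$. For $\nu_t=DS_{t-s}(\Gamma_s)\nu_s$ and $h_t=\la\nu_t,\id\ra$, differentiating \eqref{eq:one} with respect to $m$ gives
\begin{equation}\label{eq:lin}
\la\nu_t,f\ra=\la\nu_s,P^\gamma_{s,t}f\ra+\E\Big[\nabla f(X_t)\cdot\int_s^tJ_{u,t}Kh_u\dd u\Big].
\end{equation}

\begin{lemma}\label{lem:Floquet}
On $E_1$, the operator $\Phi=DS_T(\Gamma_0)$ has essential spectral radius less than one, and $1$ is an eigenvalue. Under \textup{(H3)}, for every $k\ge3$, $\Phi^n$ converges in operator norm on $E_k$ to a projection onto $\R\dot\Gamma_0$.
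\end{lemma}

\begin{proof}
Write $\Phi=\Phi_0+\Phi_1$ according to the two terms of \eqref{eq:lin}. By \eqref{eq:mix}, $\Phi_0^n$ decays exponentially on each $E_k$. The map $\nu_0\mapsto h$ is bounded from $E_k$ to $C([0,T])$. The map $h\mapsto\int_0^TJ_{u,T}Kh_u\dd u\in L^1(\bP)$ is compact, because $u\mapsto J_{u,T}$ is continuous in $L^1(\bP)$. Since $\Phi_1E_1\subset E_1$ and $E_1$ is dense in $E_k$, the operator $\Phi_1$ is compact from $E_k$ to $E_1$. This bounds the essential spectral radius. It also shows that the fixed vector $\dot\Gamma_0=\sum_{j\ge0}\Phi_0^j\Phi_1\dot\Gamma_0$ lies in $E_1$.

Under (H3), $\Phi^n$ thus converges on $E_1$ to a projection onto $\R\dot\Gamma_0$. The identity $\Phi^n=\Phi_0^n+\sum_{j<n}\Phi^{n-1-j}\Phi_1\Phi_0^j$ transfers this convergence to $E_k$.
\end{proof}

\section{Long time dynamics close to the periodic solution}\label{sec:close}

From here to the end of Section \ref{sec:proof} we assume (H3). For $\bx\in(\R^d)^N$ let $\mu_\bx=\frac1N\sum_i\delta_{x_i}$. Write $\bX_t=(X_{i,t})_{i\le N}$ and $\cD(\eta)=\{\bx:\Delta(\mu_\bx)<\eta\}$.

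\begin{proposition}\label{prop:close}
There are $\eta,c,C,\lambda>0$ with the following property. If $N$ is large, $\Delta(\mu_{N,0})\le\eta$ and $z\in[1,cN]$, then with probability at least $1-e^{-z}$,
\[
\Delta(\mu_{N,t})\le Ce^{-\lambda t}\Delta(\mu_{N,0})+C\sqrt{\frac{z+\log(1+t)}N}\qquad\text{for all }t\le e^{cN}.
\]
\end{proposition}

High empirical moments need not stay bounded for exponentially long times, so the one-step estimate must not rely on them.

\begin{lemma}\label{lem:step}
Fix $t_0,D,\eps>0$. There is $C$ such that, for $N$ large, $\bX_0=\bx\in\cD(D)$ and $z\ge1$,
\[
\bP\Big(\sup_{t\le t_0}\|\mu_{N,t}-S_t\mu_\bx\|_r>\eps\Delta(\mu_\bx)+C\sqrt{z/N}\Big)\le e^{-z}.
\]
\end{lemma}

\begin{proof}
Let $m=m(\mu_\bx)$, which is bounded on $[0,t_0]$. Let $\bar X_i$ solve \eqref{eq:one}, started from $x_i$ and driven by $B_i$. The processes $\xi_{i,t}=\delta_{\bar X_{i,t}}-\delta_{x_i}P^m_{0,t}$ are independent and centered. Put $\Xi=\sup_{t\le t_0}\|\frac1N\sum_i\xi_{i,t}\|_r$. The one-sided Lipschitz bound gives $|X_{i,t}-\bar X_{i,t}|\le C\int_0^t|m_{N,s}-m_s|\dd s$. By Gr\"onwall's lemma, the supremum in the statement is at most $C\Xi$.

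The same one-sided bound shows that $\Xi$ is a $CN^{-1/2}$-Lipschitz function of $(B_i)_i$ for the Cameron--Martin norm. By Gaussian concentration, it suffices to prove that for each $\eps>0$ and $N$ large,
\begin{equation}\label{eq:EXi}
\E\,\Xi\le\eps\Delta+C_\eps N^{-1/2},\qquad\text{where }\Delta=\Delta(\mu_\bx).
\end{equation}

Let $H$ be the Sobolev space of order $r$ for the measure $(1+|x|)^{-d-3}\dd x$. We have $\|f-f(0)\|_H\le C|f|_r$, so $\|\cdot\|_r\le C\|\cdot\|_{H'}$ on measures of mass zero. Since $r>1+d/2$, Sobolev's inequality on unit balls gives $\|\delta_x-\delta_y\|_{H'}\le C(1+|x|+|y|)^{(d+3)/2}|x-y|$. As $G$ grows polynomially, there is $n\ge1$ such that
\[
\E\|\xi_{i,t}-\xi_{i,s}\|_{H'}^4\le C(1+|x_i|)^{2n}|t-s|^2 .
\]
Independent centered variables in a Hilbert space satisfy $\|\sum\zeta_i\|_{L^4}^2\le C\sum\|\zeta_i\|^2_{L^4}$. Let $R=N^{1/(2n)}$ and $I=\{i:|x_i|\le R\}$. Since $\xi_{i,0}=0$, Kolmogorov's criterion gives
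\[
\E\sup_{t\le t_0}\Big\|\sum_{i\in I}\xi_{i,t}\Big\|_r\le C\Big(\sum_{i\in I}(1+|x_i|)^n\Big)^{1/2}.
\]
For $i\notin I$ we use an independent copy $\bar X_i'$. By (H2) and It\^o's formula,
\[
\E\sup_{t\le t_0}\|\xi_{i,t}\|_r\le\E\sup_{t\le t_0}|\bar X_{i,t}-\bar X'_{i,t}|\le C .
\]

Let $0\le\chi\le1$ be smooth, equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. Compare $\mu_\bx$ with the nearest $\Gamma_u$ on the test functions $(1+|x|^2)^{n/2}\chi(x/R)$ and $1-\chi(2x/R)$. This gives
\[
\frac1N\sum_{i\in I}(1+|x_i|)^n\le C(1+\sqrt N\Delta),\qquad\frac{N-|I|}N\le\frac C{\sqrt N}+\frac{C\Delta}R .
\]
Hence $\E\,\Xi\le C(N^{-1/2}+N^{-1/4}\Delta^{1/2}+\Delta/R)$, which implies \eqref{eq:EXi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
By \eqref{eq:iso}, choose $t_0$ with $\Delta(S_{t_0}\mu)\le\Delta(\mu)/4$ on $\cU_r(\eta_0)$. Let $d_n=\Delta(\mu_{N,nt_0})$ and $z_n=z+2\log(n+2)$, so that $\sum_{n\ge0}e^{-z_n}\le e^{-z}$. Apply Lemma \ref{lem:step} with $\eps=1/4$ at the times $nt_0$. Outside an event of probability $e^{-z}$, for every $n$ such that $d_n<\eta_0$,
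\[
d_{n+1}\le\tfrac12d_n+C\sqrt{z_n/N},\qquad\sup_{t\le t_0}\Delta(\mu_{N,nt_0+t})\le Cd_n+C\sqrt{z_n/N}.
\]
If $\eta$ and $c$ are small, induction gives $d_n\le2^{-n}d_0+2C\sqrt{z_n/N}<\eta_0$ whenever $nt_0\le e^{cN}$.
\end{proof}

\section{A phase with constant drift}\label{sec:phase}

Let $\cL_N$ be the generator of \eqref{eq:N}. Derivatives of functions on $(\R^d)^N$ are measured in the Euclidean operator norm. This section proves the following result.

\begin{proposition}\label{prop:phase}
We have $a>0$. There are $\eta_1>0$, sequences $\omega_N,a_N$ with the expansions stated in Theorem \ref{th:main}, and, for $N$ large, $C^2$ functions $\Theta_N:\cD(\eta_1)\to\R/T\Z$ and $\Psi_N:\cD(\eta_1)\to\R$ such that
\begin{gather}
\cL_N\Theta_N=\omega_N,\qquad\cL_N\Psi_N=2N\sum_i|\sigma^\top\nabla_i\Theta_N|^2-a_N^2,\label{eq:exact}\\
|\Theta_N(\bx)-\Theta(\mu_\bx)|\le\frac CN,\qquad|\Psi_N|\le C,\qquad|D\Theta_N|+|D\Psi_N|\le\frac C{\sqrt N}.\label{eq:bounds}
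\end{gather}
\end{proposition}

\subsection{Positivity of the diffusion coefficient}
Suppose that $a=0$. Since $\Ran K\subset\Ran\sigma$, we then have $K^\top\nabla\phi_t(X_t)=0$ almost surely for each $t$, with $X$ as in \eqref{eq:lin}. Take $f=\phi_t$ in that formula. Its left side equals $\la\nu_s,\phi_s\ra$, because $\Theta\circ S_{t-s}=\Theta+t-s$. As $\E|J_{u,t}-\mathrm{Id}|\le C(t-u)$, we obtain, for $t-s\le1$,
\[
|\la\nu_s,\phi_s\ra-\la\nu_sP^\gamma_{s,t},\phi_t\ra|\le C(t-s)^2\|\nu_s\|_r .
\]
Apply this with $\nu_s=\nu P^\gamma_{0,s}$ along finer and finer partitions. It gives $\la\nu,\phi_0\ra=\la\nu P^\gamma_{0,t},\phi_t\ra$ for all $t$ and $\nu\in E_r$. By \eqref{eq:mix} the right side tends to zero as $t\to\infty$. This contradicts $\la\dot\Gamma_0,\phi_0\ra=1$.

\subsection{Expansion of the generator}
Call a function defined near $\cM$ in $\cP_1$ \emph{regular} if, for every $k\ge r$, it agrees near $\cM$ with a smooth function on some $\cU_k(\eta)$ that is bounded together with each of its derivatives. The map $\Theta$ is regular, with values in $\R/T\Z$. Let $\partial_l\delta_x$ be the derivative of $x\mapsto\delta_x$ along the $l$-th column of $\sigma$, and set
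\begin{align*}
\cL\Psi(\mu)&=\tfrac{\mathrm d}{\mathrm dt}\Psi(S_t\mu)\big|_{t=0^+},\\
\cA\Psi(\mu)&=\sum_l\int D^2\Psi(\mu)[\partial_l\delta_x,\partial_l\delta_x]\,\mu(\mathrm dx),\\
\cQ(\Psi,\Psi')(\mu)&=2\sum_l\int D\Psi(\mu)[\partial_l\delta_x]\,D\Psi'(\mu)[\partial_l\delta_x]\,\mu(\mathrm dx).
\end{align*}
If $\Psi,\Psi'$ are smooth on a tube of $\cE_{k+2}$, the integrands are smooth functions of $\mu$ with values in $C_b^k(\R^d)$, and this space pairs continuously with $\cE_k$. So $\cA$ and $\cQ$ preserve regularity.

We identify a regular $\Psi$ with the function $\bx\mapsto\Psi(\mu_\bx)$. For $\eta$ small, the chain rule shows that it is $C^3$ on $\cD(\eta)$, and that its derivatives of orders $1$ to $3$ are $O(N^{-1/2})$. The chain rule and \eqref{eq:weak} also give
\begin{equation}\label{eq:gen}
\cL_N\Psi=\cL\Psi+\frac1N\cA\Psi,\qquad2N\sum_i|\sigma^\top\nabla_i\Psi|^2=\cQ(\Psi,\Psi).
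\end{equation}

\begin{lemma}\label{lem:cohom}
Let $g$ be regular and real-valued, and let $\bar g=\frac1T\int_0^Tg(\Gamma_u)\dd u$. There is a regular $\psi$ such that $\cL\psi=g-\bar g$ near $\cM$.
\end{lemma}

\begin{proof}
Take
\[
\psi(\mu)=\int_0^{\Theta(\mu)}(g(\Gamma_u)-\bar g)\dd u-\int_0^\infty\big(g(S_t\mu)-g(S_t\pi(\mu))\big)\dd t .
\]
The first term is well defined. It is regular because its differential is $(g\circ\pi-\bar g)D\Theta$. The second integral converges with all its derivatives on a small tube of each $\cE_k$, by Proposition \ref{prop:iso}. Differentiating along the flow gives $\cL\psi=(g\circ\pi-\bar g)+(g-g\circ\pi)$.
\end{proof}

\subsection{Inverting the generator with a polynomial loss}
Let $\chi_\eta$ be the indicator function of $\cD(\eta/2)$, convolved in each $x_i$ with a fixed smooth density supported in $\{|x|\le\eta/4\}$. Then $\chi_\eta=1$ on $\cD(\eta/4)$, and $\chi_\eta=0$ outside $\cD(3\eta/4)$. Its partial derivatives are bounded independently of $N$, so $\|D^k\chi_\eta\|_\infty\le C_{\eta,k}N^{k/2}$.

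\begin{lemma}\label{lem:Poisson}
There is an integer $p\ge1$ such that the following holds for $N$ large and $k\in\{2,3\}$. For every $g\in C_b^k((\R^d)^N)$, there are a constant $c_g$ and a function $\psi\in C_b^k$ with
\[
\cL_N\psi=g-c_g\ \text{ on }\cD(\eta_0/4),\qquad|c_g|\le\|g\|_\infty,\qquad\|\psi\|_{C^k}\le N^p\|g\|_{C^k}.
\]
\end{lemma}

\begin{proof}
Let $\cR f(\bx)=\E_\bx\int_0^\infty e^{-t}f(\bX_t)\dd t$. Fix $\bx_*\in\cD(\eta_0)$ and define the Markov operator
\[
\cT f=\chi_{\eta_0}\,\cR f+(1-\chi_{\eta_0})\,\cR f(\bx_*).
\]
Write $[f]_0=\osc f$ and $[f]_j=\|D^jf\|_\infty$. Lemma \ref{lem:LY}(2) gives, with $\vartheta=1/(1+\kappa')$,
\begin{equation}\label{eq:LYT}
[\cT f]_j\le\vartheta[f]_j+CN^{j/2}\sum_{i<j}[f]_i,\qquad1\le j\le3 .
\end{equation}

\smallskip\noindent\textbf{Step 1: a lower bound.}
Suppose that $0\le f\le1$, $[f]_1\le N$ and $\frac1T\int_0^T\la\Gamma_u^{\otimes N},f\ra\dd u\ge\frac12$. We claim that $\cR f\ge N^{-p_0}$ on $\cD(\eta_0)$, for a fixed $p_0$.

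Let $\bx\in\cD(\eta_0)$, $m=m(\mu_\bx)$ and $\theta=\Theta(\mu_\bx)$. Let $\bQ$ be the law of $N$ independent solutions of \eqref{eq:one} started from the $x_i$. The first moment of $\mu_\bx$ is bounded, so \eqref{eq:mix} gives $\sum_i\cW_1(\delta_{x_i}P^m_{0,t},S_t\mu_\bx)\le CNe^{-\lambda t}$. By \eqref{eq:iso} and \eqref{eq:interp}, also $\cW_1(S_t\mu_\bx,\Gamma_{\theta+t})\le Ce^{-\lambda t}$. Therefore
\[
|\E_\bQ f(\bX_t)-\la\Gamma_{\theta+t}^{\otimes N},f\ra|\le CN^2e^{-\lambda t}.
\]
Let $t_1=3\lambda^{-1}\log N$ and $\zeta=\frac1T\int_{t_1}^{t_1+T}f(\bX_t)\dd t\in[0,1]$. For $N$ large we have $\E_\bQ\zeta\ge2/5$, and so $\bQ(\zeta\ge1/5)\ge1/4$.

The drifts under $\bP_\bx$ and $\bQ$ differ by $K(m_{N,t}-m_t)\in\Ran\sigma$ in each coordinate. By Girsanov's theorem and the variance bound in \eqref{eq:mix}, the relative entropy on $[0,t_1+T]$ satisfies
\[
H(\bQ|\bP_\bx)\le CN\int_0^{t_1+T}\E_\bQ|m_{N,t}-m_t|^2\dd t\le C\log N .
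\]
For every event $A$ one has $\bQ(A)\log(1/\bP_\bx(A))\le H(\bQ|\bP_\bx)+\log2$. Hence $\bP_\bx(\zeta\ge1/5)\ge N^{-C}$. The claim follows, because $\cR f(\bx)\ge Te^{-t_1-T}\E_\bx\zeta$.

\smallskip\noindent\textbf{Step 2: summation.}
Let $\|f\|_\star=\max([f]_0,[f]_1/N)$. If $\|f\|_\star\le1$, then $f$ or $-f$ satisfies the hypotheses of Step 1 after the addition of a constant. So $[\cT f]_0\le1-N^{-p_0}$. With \eqref{eq:LYT} for $j=1$, we get $\|\cT f\|_\star\le(1-N^{-p_0})\|f\|_\star$ for $N$ large.

It follows that $\cT^ng$ converges uniformly to a constant $c_g$, with $|c_g|\le\|g\|_\infty$ and $\|\cT^ng-c_g\|_\infty\le[\cT^ng]_0$. Summing \eqref{eq:LYT} over the iterates, for $j=2,\dots,k$ in turn, shows that $f=\sum_{n\ge0}(\cT^ng-c_g)$ converges in $C_b^k$, with norm at most $N^C\|g\|_{C^k}$. Put $\psi=-\cR f$, and note that $\cR$ is bounded on $C^k_b$ uniformly in $N$. Where $\chi_{\eta_0}=1$, we have $\cL_N\psi=f-\cR f=f-\cT f=g-c_g$.
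\end{proof}

\subsection{Proof of Proposition \ref{prop:phase}}
Fix an integer $J\ge2p+5$. The tubes below are shrunk finitely many times, in a way that depends on $J$ but not on $N$.

Let $\Theta^0=\Theta$ and $b_0=1$. By Lemma \ref{lem:cohom}, choose regular real functions $\Theta^j$ and constants $b_j$ with $\cL\Theta^j=b_j-\cA\Theta^{j-1}$ for $j\ge1$. By \eqref{eq:ab}, $b_1=b$. By \eqref{eq:gen}, the function $\widehat\Theta=\sum_{j\le J}N^{-j}\Theta^j$ satisfies
\[
\cL_N\widehat\Theta=\sum_{j\le J}b_jN^{-j}+N^{-J-1}\cA\Theta^J .
\]
Apply Lemma \ref{lem:Poisson} with $k=3$ to $g=N^{-J-1}\chi_\eta\cA\Theta^J$, for $\eta$ small. Set $\Theta_N=\widehat\Theta-\psi$ and $\omega_N=\sum_{j\le J}b_jN^{-j}+c_g$. On a smaller tube,
\[
\cL_N\Theta_N=\omega_N,\qquad\|\Theta_N-\widehat\Theta\|_{C^3}\le CN^{p+1-J},\qquad|c_g|\le CN^{-J-1}.
\]

Next let $Q^j=\sum_{i\le j}\cQ(\Theta^i,\Theta^{j-i})$ and $\Psi^{-1}=0$. Choose regular functions $\Psi^j$ and constants $\varsigma_j$ with $\cL\Psi^j=Q^j-\cA\Psi^{j-1}-\varsigma_j$ for $j\ge0$. Then $\varsigma_0=a^2$. With $\widehat\Psi=\sum_{j\le J}N^{-j}\Psi^j$, the residual
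\[
2N\sum_i|\sigma^\top\nabla_i\Theta_N|^2-\sum_{j\le J}\varsigma_jN^{-j}-\cL_N\widehat\Psi
\]
has $C^2$ norm $O(N^{p+2-J})$ on a small tube. Multiply it by a cut-off and apply Lemma \ref{lem:Poisson} with $k=2$. Adding the resulting function to $\widehat\Psi$ gives \eqref{eq:exact}, with
\[
\|\Psi_N-\widehat\Psi\|_{C^2}\le CN^{2p+4-J},\qquad a_N^2=\sum_{j\le J}\varsigma_jN^{-j}+O(N^{p+4-J}).
\]
The choice of $J$ gives \eqref{eq:bounds}.

To obtain expansions to all orders, it remains to check that another value of $J$ changes $\omega_N$ and $a_N$ by exponentially small amounts. Mark the corresponding objects with primes. Start from configurations with $\Delta(\mu_{N,0})\to0$. Let $\tau$ be the minimum of $\bar t=e^{c'N}$ and the exit time from a small tube on which both constructions are valid. For $c'$ small, Proposition \ref{prop:close} gives $\E\tau\ge\bar t/2$. It\^o's formula for the bounded real function $\Theta_N-\Theta_N'$ first gives $|\omega_N-\omega'_N|\le C/\bar t$. It then shows that the martingale parts $M,M'$ of $\Theta_N,\Theta_N'$ satisfy $|M_\tau-M'_\tau|\le C$. By \eqref{eq:exact}, $N\,\E M_\tau^2=a_N^2\E\tau+O(1)$, and likewise for $M'$. Hence $|a_N-a_N'|\le C\sqrt{N/\bar t}$.\qed

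\section{Control of the noise}\label{sec:noise}

The following coupling will be used with $\eps$ of order $N^{-1/2}$.

\begin{proposition}\label{prop:KMT}
Let $\Lambda\ge1$ and $\eps\in(0,1]$. Let $M$ and $A$ be continuous martingales for a filtration $(\cF_t)$, started from $0$, such that
\begin{equation}\label{eq:KMThyp}
\mathrm d\la M\ra_t\le\Lambda\dd t,\qquad\mathrm d\la A\ra_t\le\eps^2\dd t,\qquad|\la M\ra_t+A_t-t|\le\Lambda .
\end{equation}
On an extension of the probability space there is a standard Brownian motion $W$ such that, for every $z\in[1,c\eps^{-2}]$, with probability at least $1-e^{-z}$,
\[
|M_t-W_t|\le C\sqrt{z+\log(1+t)}\qquad\text{for all }t\le\exp(c\eps^{-2}).
\]
The constants $c,C$ depend only on $\Lambda$.
\end{proposition}

We use the superposition principle \cite[Theorem 8.2.1]{AGS}, which reads as follows. Let $(\nu_u)$ be a weakly continuous curve of probability measures on $\R^n$, indexed by a compact interval. Suppose that $\partial_u\nu_u+\nabla\cdot(U\nu_u)=0$ in the sense of distributions, for a Borel field $U$ with $\iint|U|^2\dd\nu_u\dd u<\infty$. Then there is a random absolutely continuous path $Y$ with $Y(u)\sim\nu_u$ for all $u$, and $\dot Y(u)=U(u,Y(u))$ for almost every $u$.

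\begin{proof}
Let $V=\la M\ra+A$. After replacing $(M_t,A_t)$ with $(\Lambda^{-1/2}M_{\Lambda t},\Lambda^{-1}A_{\Lambda t})$, we may assume that $|V_t-t|\le1$. We may also assume that $c\eps^{-2}\ge1$. Let $n=\lceil\exp(c\eps^{-2})\rceil$ and $\ell_j=z+\log(1+j)$, so that $\eps^2\ell_j\le3c$ for $j\le n$. The constants $C$ below do not depend on $c$.

\smallskip\noindent\textbf{Step 1: an interpolation.}
Let $\beta$ be a Brownian motion independent of $\cF_\infty$. For $1\le k\le n$ and $u\in[k-1,k]$, define $Z^k(u)\in\R^n$ by
\[
Z^k_j(u)=M_j\quad(j<k),\qquad Z_j^k(u)=M_u+\beta_{j+2-V_u}\quad(j\ge k).
\]
Also put $Z^{n+1}(n)=(M_1,\dots,M_n)$. The vectors $Z^k(k)$ and $Z^{k+1}(k)$ differ only in coordinate $k$. Given $\cF_u$, the variable $\zeta_u=Z^k_k(u)-M_u$ is a centered Gaussian with variance $v_u=k+2-V_u\in[1,4]$. The later increments of $Z^k(u)$ are standard Gaussians, independent of each other and of $\zeta_u$.

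Fix $k$ and $f\in C_c^\infty(\R^n)$, and let $\partial=\sum_{j\ge k}\partial_j$. Then $\E[f(Z^k(u))|\cF_u]=g(M_u,v_u)$, where $g(x,v)$ is an $\cF_{k-1}$-measurable smooth function with $g_v=\frac12g_{xx}$. In It\^o's formula, the terms in $\mathrm d\la M\ra$ cancel. The remaining drift is $-\frac12g_{xxx}\dd\la M,A\ra+\frac18g_{xxxx}\dd\la A\ra$. Thus
\begin{equation}\label{eq:Lind}
\frac{\mathrm d}{\mathrm du}\E f(Z^k(u))=\E\big[\varpi_u\,\partial^3f(Z^k(u))+\varpi'_u\,\partial^4f(Z^k(u))\big],
\end{equation}
where $\varpi,\varpi'$ are adapted, $|\varpi_u|\le C\eps$ and $|\varpi_u'|\le\eps^2$.

\smallskip\noindent\textbf{Step 2: a velocity field.}
For $l\ge0$, let $e_l\in\R^n$ be the ramp with coordinates $\min(1,2^{-l}(j-k+1)^+)$, and let $k_l=\min(k+2^l-1,n)$. Since $\partial=\partial_{e_0}$ and $e_l\to0$,
\[
\partial^sf=\sum_{l\ge0}\sum_{i=0}^{s-1}\partial_{e_l}^{\,i}\,\partial_{e_{l+1}}^{\,s-1-i}\,\partial_{e_l-e_{l+1}}f,\qquad s=3,4 .
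\]
Given $\cF_u$, Gaussian integration by parts replaces $\partial_{e_l}$ with multiplication by
\[
\xi_l=2^{-l}\big(\zeta_u/v_u+Z^k_{k_l}(u)-Z^k_k(u)\big),
\]
a centered Gaussian variable of variance at most $2^{-l}$. Repeating this replaces $\partial_{e_l}^i\partial_{e_{l+1}}^{s-1-i}$ with a Wick product, which is bounded by $C(|\xi_l|+|\xi_{l+1}|+2^{-l/2})^{s-1}$.

The $j$-th coordinate of $e_l-e_{l+1}$ lies in $[0,1]$. It vanishes unless $(k,l)$ belongs to
\[
I_j=\{(k,l):\ 1\le k\le j,\ l\ge0,\ j-k<2^{l+1}\}.
\]
Note that $(k,l)\in I_j$ implies $(k,l+1)\in I_j$. So the right side of \eqref{eq:Lind} equals $\E[\widetilde U_u\cdot\nabla f(Z^k(u))]$, for a vector $\widetilde U_u$ that does not depend on $f$, is bounded in $L^2$, and satisfies
\[
|\widetilde U_{u,j}|\le C\sum_{l:(k,l)\in I_j}\varphi(|\xi_l|+2^{-l/2}),\qquad\varphi(x)=\eps x^2+\eps^2x^3 .
\]
The laws of $Z^k(u)$ therefore solve the continuity equation with $U(u,y)=\E[\widetilde U_u|Z^k(u)=y]$. Setting $\rho(u,y)=\E[|\zeta_u|^3|Z^k(u)=y]^{1/3}$, Minkowski's inequality gives
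\begin{equation}\label{eq:vel}
|U_j(u,y)|\le C\sum_{l:(k,l)\in I_j}\varphi\Big(2^{-l}\big(\rho(u,y)+|y_{k_l}-y_k|\big)+2^{-l/2}\Big).
\end{equation}

\smallskip\noindent\textbf{Step 3: the coupling.}
Apply the superposition principle on each interval $[k-1,k]$. Concatenate the resulting paths, using the joint law of $(Z^k(k),Z^{k+1}(k))$ for the transition at time $k$. We obtain a process $(Y(u))_{0\le u\le n}$. Its coordinate $Y_j$ is absolutely continuous on $[0,j)$, jumps at time $j$, and is constant afterwards.

The endpoint $Y(n)$ has the law of $(M_j)_{j\le n}$. The starting point $y=Y(0)$ has the law of $(W_j+\sqrt2g_0)_{j\le n}$, where $W$ is a Brownian motion and $g_0$ is an independent standard Gaussian. By the gluing lemma, we may realize both identities almost surely on an extension of the original space. This construction does not depend on $z$.

\smallskip\noindent\textbf{Step 4: a good event.}
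Let
\[
R_k=\Big(\int_{k-1}^k\rho(u,Y(u))^3\dd u\Big)^{1/3},\qquad\Sigma_j^2=\sum_{(k,l)\in I_j}4^{-l}|y_{k_l}-y_k|^2 .
\]
By Jensen's inequality, $\E R_k^s\le\sup_u\E|\zeta_u|^s$ for $s\ge3$, so $R_k$ has Gaussian tails, uniformly in $k$. The same is true of the jump of $Y_k$, and of the oscillations of $M$ and $W$ on $[k-1,k]$.

For each $l$, there are $\min(j,2^{l+1})$ values of $k$ with $(k,l)\in I_j$. Hence
\begin{equation}\label{eq:count}
\E\Sigma_j^2\le\sum_{(k,l)\in I_j}2^{-l}\le C\log(1+j).
\end{equation}
Moreover $\Sigma_j$ is a seminorm in the independent standard Gaussians $g_i=y_i-y_{i-1}$, $2\le i\le n$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Sigma_j^2&\le\sum_l2^{1-l}\Big(\sum_{|i-j|<2^{l+1}}|g_i|\Big)^2\\
&\le C\sum_l2^{-l/2}\sum_{|i-j|<2^{l+1}}(1+|i-j|)^{1/2}g_i^2\le C\sum_ig_i^2 .
\end{align*}
So $\Sigma_j$ is $C$-Lipschitz, and Gaussian concentration applies to it. A union bound now gives an event of probability at least $1-e^{-z}$ on which, for all $j\le n$, the following are at most $C\sqrt{\ell_j}$: $R_j$, $\Sigma_j$, $|g_0|$, the jump of $Y_j$, and the oscillations of $M$ and $W$ on $[j-1,j]$.

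\smallskip\noindent\textbf{Step 5: the displacement.}
We claim that on this event, $|Y_j(u)-y_j|\le\sqrt{\ell_j}$ for all $j$ and all $u<j$. Otherwise, let $u_*$ be the first time at which equality is reached by a coordinate $j$ that has not yet jumped. For $(k,l)\in I_j$, consider the argument of $\varphi$ in \eqref{eq:vel}, evaluated at $Y(u)$. Its $L^3$ norm over $[k-1,k]\cap[0,u_*]$ is at most
\[
s_{k,l}=2^{-l}\big(R_k+|y_{k_l}-y_k|+2\sqrt{\ell_{k_l}}\big)+2^{-l/2}.
\]
Since $\ell_{k_l}\le\ell_j+l$, Step 4 and \eqref{eq:count} give
\[
\sum_{(k,l)\in I_j}s_{k,l}^2\le C\Big(\Sigma_j^2+\sum_l2^{-l}(\ell_j+l)+\log(1+j)\Big)\le C\ell_j .
\]
Consequently $\sum_{I_j}s_{k,l}^3\le C\ell_j^{3/2}$. Integrating \eqref{eq:vel} yields
\[
|Y_j(u_*)-y_j|\le C\big(\eps\ell_j+\eps^2\ell_j^{3/2}\big)\le C(\sqrt c+c)\sqrt{\ell_j}.
\]
For $c$ small this is a contradiction, which proves the claim. Adding the jump of $Y_j$ and the term $\sqrt2g_0$ gives $|M_j-W_j|\le C\sqrt{\ell_j}$. The bounds on the oscillations extend this to all real $t\le n$.
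\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take the objects of Proposition \ref{prop:phase}, and let $\tau$ be the exit time of $\bX$ from $\cD(\eta_1/2)$. With $\beta$ one coordinate of $B_1$, set
\begin{align*}
M_t&=\frac{\sqrt{2N}}{a_N}\sum_i\int_0^{t\wedge\tau}\nabla_i\Theta_N(\bX_s)\cdot\sigma\dd B_{i,s}+\beta_t-\beta_{t\wedge\tau},\\
A_t&=\frac{\sqrt2}{a_N^2}\sum_i\int_0^{t\wedge\tau}\nabla_i\Psi_N(\bX_s)\cdot\sigma\dd B_{i,s}.
\end{align*}
It\^o's formula and \eqref{eq:exact} give
\begin{align*}
\Theta_N(\bX_t)&=\Theta_N(\bX_0)+\omega_Nt+a_NM_t/\sqrt N\pmod T&&(t\le\tau),\\
\Psi_N(\bX_{t\wedge\tau})-\Psi_N(\bX_0)&=a_N^2\big(\la M\ra_t+A_t-t\big)&&(t\ge0).
\end{align*}
Since $a_N\to a>0$, the bounds \eqref{eq:bounds} show that \eqref{eq:KMThyp} holds with $\Lambda=C$ and $\eps^2=C/N$. Let $W$ be given by Proposition \ref{prop:KMT}.

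Intersect the events of Propositions \ref{prop:close} and \ref{prop:KMT}, taken with $z+1$ in place of $z$. The intersection has probability at least $1-e^{-z}$. If $\eta$ and $c$ are small, then $\tau>e^{cN}$ on it. By \eqref{eq:bounds}, for $t\le e^{cN}$ the distance in $\R/T\Z$ between $\Theta(\mu_{N,t})$ and $\Theta(\mu_{N,0})+\omega_Nt+a_NW_t/\sqrt N$ is then at most $C\sqrt{(z+\log(1+t))/N}$. Finally, $\Gamma$ is Lipschitz in $\cE_r$, and $\|\mu_{N,t}-\Gamma_{\Theta(\mu_{N,t})}\|_r\le C\Delta(\mu_{N,t})$ by \eqref{eq:iso}. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
\textbf{Step 1: a transverse observable.}
The support of $\Gamma_u$ is invariant under translations by $\Ran\sigma$. Indeed, it is the closure of the set of endpoints of \eqref{eq:one} with $m=\gamma$, over all starting points in the support of $\Gamma_{u-1}$ and all continuous driving paths. Adding to such a path a short final ramp of height $w$ moves the endpoint by $\sqrt2\sigma w+o(1)$.

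Fix a unit vector $e\in\Ran\sigma$, which exists because $a>0$. Choose $R$ such that each of these supports meets $\{|x|\le R\}$. Let $\chi\in C_c^\infty$ equal $1$ on $\{|x|\le R+4\}$. For $\xi\ge1$, set
\[
f(x)=\chi(x)\sin(\xi\,e\cdot x),\qquad\Psi(\mu)=\la\mu-\pi(\mu),f\ra .
\]
The function $\Psi$ is regular, and $D\Psi(\Gamma_u)=\la\cdot,f-c_u\phi_u\ra$ with $c_u=\la\dot\Gamma_u,f\ra$. By \eqref{eq:weak}, $|c_u|\le C\xi^2$. Suppose that $\cQ(\Psi,\Psi)(\Gamma_u)=0$. Then $\partial_e(f-c_u\phi_u)$ vanishes on a line of direction $e$ that meets $\{|x|\le R\}$. Differentiating twice more along this line gives $\xi^3\le|c_u||\phi_u|_3\le C\xi^2$. We fix $\xi$ so large that this is impossible. Then $\cQ(\Psi,\Psi)\ge c$ on $\cD(2\eta_2)$, for some $\eta_2>0$.

\smallskip\noindent\textbf{Step 2: the exit time.}
Let $N^{-1/2}\le\varrho\le\eta_2$, and let $\tau$ be the exit time from $\cD(\varrho)$. Let $H(\mu)$ be the right side of \eqref{eq:weak}, viewed as a function of the measure. It is Lipschitz on bounded subsets of $\cE_r$, because $f$ has compact support. Since $\cL\Psi=H-H\circ\pi$, \eqref{eq:gen} gives $|\Psi|+|\cL_N\Psi|\le C\varrho$ on $\cD(\varrho)$.

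Take $\theta=C_1N\varrho$, with $C_1$ a large constant. On $\cD(\varrho)$,
\[
\cL_Ne^{\theta\Psi}=e^{\theta\Psi}\Big(\theta\cL_N\Psi+\frac{\theta^2}{2N}\cQ(\Psi,\Psi)\Big)\ge e^{\theta\Psi}.
\]
Dynkin's formula gives $\E\tau\le e^{C_2N\varrho^2}$. Choose $\varrho^2=\min(\eta_2^2,\log t/(2C_2N))$, which is allowed for $N$ large and $\log t\ge2C_2$. Markov's inequality gives $\bP(\tau>t)\le t^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $t_0$ such that $\Delta(S_{t_0}\mu_0)<\eta$, with $t_0=0$ if $\mu_0\in\cM$. By Lemma \ref{lem:step} and the continuity of $S_{t_0}$, $\mu_{N,t_0}\to S_{t_0}\mu_0$ in probability. In particular $\Theta(\mu_{N,t_0})\to u_0+t_0$. Modify $\bX_{t_0}$ on an event of vanishing probability, so that Theorem \ref{th:main} applies from time $t_0$. Let $W^N$ be the resulting Brownian motion, preceded by an independent Brownian piece of length $t_0$.

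If $\log t_N=o(N)$, then \eqref{eq:cor} follows from \eqref{eq:main} with $z=\sqrt N$, and from \eqref{eq:interp}. The transient term tends to zero because $s_N\to\infty$, or because $\Delta(\mu_{N,0})\to0$ when $\mu_0\in\cM$. Conversely, if $\limsup N^{-1}\log t_N>0$, then Theorem \ref{th:opt}, applied from time $s_N$, rules out \eqref{eq:cor}. Finally, replacing $(\omega_N,a_N)$ with $(1+b/N,a)$ changes the phase by at most $Ct_NN^{-2}+CN^{-3/2}\sup_{t\le t_N}|W^N_t|$. This tends to zero in probability when $t_N=o(N^2)$.
\end{proof}

\appendix

\section{The isochron map}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
For $u\in[0,T]$ let $\Phi_{(u)}=DS_T(\Gamma_u)$. Then $\Phi_{(u)}^{n+1}=DS_u(\Gamma_0)\Phi^nDS_{T-u}(\Gamma_u)$. By Lemma \ref{lem:Floquet}, these powers converge on $E_k$, uniformly in $u$, to uniformly bounded projections $\Pi_u$ onto $\R\dot\Gamma_u$. Fix $n_0$ with $\|\Phi_{(u)}^{n_0}-\Pi_u\|\le1/4$ for all $u$, and let $S=S_{n_0T}$. If $\Pi_u\nu=s\dot\Gamma_u$, then $|s|\le C\|\nu\|_k$, and Taylor's formula gives
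\[
\|S(\Gamma_u+\nu)-\Gamma_{u+s}\|_k\le\tfrac14\|\nu\|_k+o(\|\nu\|_k),
\]
uniformly in $u$. On a small tube we therefore have $\Delta_k(S\mu)\le\frac12\Delta_k(\mu)$ and $\|S\mu-\mu\|_k\le C\Delta_k(\mu)$. So $S^n\mu$ converges to a point $\pi(\mu)=\Gamma_{\Theta(\mu)}$, with error at most $C2^{-n}\Delta_k(\mu)$. This gives \eqref{eq:iso}.

The operators $DS(S^n\mu)$ differ by $O(2^{-n})$ from the power-bounded operator $DS(\pi(\mu))$. Hence their products over consecutive indices are uniformly bounded. By the chain rule and induction on $j$, $\|D^jS^n\|$ grows at most polynomially in $n$, uniformly on the tube. Let $g=S^{n+1}-S^n$. On a smaller tube and for small $s$, Taylor's formula gives
\[
\|D^jg\|\le C\big(s^{-j}\sup\|g\|+s\sup\|D^{j+1}g\|\big).
\]
Taking $s$ of order $2^{-n/(j+1)}$ shows that $S^n\to\pi$ exponentially fast with all derivatives. Composing with $S_s$, $0\le s\le n_0T$, gives the statement about $S_t-S_t\circ\pi$.

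It remains to see that $\Theta$ is smooth. By (H1), all derivatives of $G$ grow at most polynomially. By \eqref{eq:weak} and induction, $u\mapsto\la\Gamma_u,f\ra$ is therefore smooth whenever $f$ is smooth and all its derivatives grow at most polynomially. Near a given $u$, choose $f\in\mathscr C$ with $\la\dot\Gamma_u,f\ra\ne0$. Then $\Theta$ is the composition of $\la\pi(\cdot),f\ra$ with a local inverse of that function. Finitely many such charts cover $\cM$.
\end{proof}

\section{The slow-fast regime}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
In this proof, constants do not depend on $\delta$. We have $|\sigma^\top v|^2\le C\,v\cdot Kv$. So for small $\delta$,
\begin{equation}\label{eq:diss}
v\cdot DG(x)v\le-\kappa\delta|v|^2,
\end{equation}
which implies (H2).

\smallskip\noindent\textbf{Step 1: averaging.}
Let $w$ be a centered adapted process with $\dot w=-Kw+\delta\varrho$, and suppose that $\|w_s\|_{L^2}+\|\varrho_s\|_{L^2}\le e^{\delta(t-s)}$ for all $s\le t$. If $\nabla g$ grows at most polynomially, then
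\begin{equation}\label{eq:avg}
|\E[w_t\,g(Y_t)]|\le C\sqrt\delta .
\end{equation}
Indeed $Kw_s=\delta\int_{-\infty}^sKe^{-K(s-u)}\varrho_u\dd u$, so $\|\dot w_s\|_{L^2}\le C\delta$ on $[t',t]$, where $t'=t-\delta^{-1/2}$. We may thus replace $w_t$ with $w_{t'}$, at a cost $C\sqrt\delta$. Given the past at time $t'$, the conditional mean of $g(Y_t)$ is within $Ce^{-c/\sqrt\delta}$ of a constant in $L^2$. This proves \eqref{eq:avg}.

Let $m:\R\to\R^d$ satisfy $|m|\le C$ and $|\dot m|\le C\delta$. By \eqref{eq:diss}, equation \eqref{eq:one} has a unique solution $X$ on $\R$ with bounded moments, obtained by letting the starting time tend to $-\infty$. The process $Z=X-Y-m$ satisfies $\frac{\mathrm d}{\mathrm dt}|Z|\le-\kappa\delta|Z|+\delta|F(Y+m)|+C\delta$. So all moments of $X$ are bounded uniformly in $\delta$.

Let $\bar x=\E X$ and $w=X-Y-\bar x$. Then $\dot w=-Kw+\delta(F(X)-\E F(X))$. By \eqref{eq:diss} and \eqref{eq:avg},
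\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\E|w|^2\le-\kappa\delta\,\E|w|^2+\delta\,\E[w\cdot F(\bar x+Y)]\le-\kappa\delta\,\E|w|^2+C\delta^{3/2}.
\]
Hence $\E|w|^2\le C\sqrt\delta$. With the moment bounds this gives, uniformly in $t$ and $m$,
\begin{equation}\label{eq:close}
|\E F(X_t)-\bar F(\bar x_t)|+\|DF(X_t)-DF(\bar x_t+Y_t)\|_{L^2}\to0\qquad(\delta\to0).
\end{equation}

\smallskip\noindent\textbf{Step 2: existence.}
Consider $(z,\omega)\mapsto\omega z'-\bar F(z)$, acting on $T_\alpha$-periodic $C^1$ functions $z$ and reals $\omega$. Its differential at $(\alpha,1)$ maps onto the continuous periodic functions and has a one-dimensional kernel, because the multiplier $1$ is simple. So for $R$ in a small closed ball of $C(\R/T_\alpha\Z)$, the equation $\omega z'=\bar F(z)+R$ has a solution $(z_R,\omega_R)$ that depends continuously on $R$ and equals $(\alpha,1)$ at $R=0$.

Let $X$ correspond to $m_t=z_R(\omega_R\delta t)$. Its law is periodic, so we can define $\mathcal G(R)\in C(\R/T_\alpha\Z)$ by
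\[
\mathcal G(R)(\omega_R\delta t)=\E F(X_t)-\bar F(\bar x_t).
\]
By \eqref{eq:close}, $\mathcal G$ maps the ball into itself for small $\delta$. For fixed $\delta$, it is continuous by \eqref{eq:diss}, and its range is equicontinuous by the moment bounds. Schauder's theorem gives a fixed point $R$, and $\|R\|_\infty\to0$ as $\delta\to0$.

For this $R$, the difference $e=\bar x-m$ solves $\dot e=\delta(\bar F(\bar x)-\bar F(m))-Ke$. By \eqref{eq:diss}, $e\cdot\dot e\le-\kappa\delta|e|^2$. Since $e$ is bounded on $\R$, it vanishes. Thus the laws of $X_t$ form a periodic solution of \eqref{eq:PDE} satisfying \eqref{eq:slow}.

\smallskip\noindent\textbf{Step 3: stability.}
Let $\Gamma$ satisfy \eqref{eq:slow}. The period $T$ is minimal for small $\delta$. Otherwise $\Gamma$ would have a period in $[T/3,T/2]$ along a sequence $\delta\to0$, and $\alpha$ would have a period smaller than $T_\alpha$.

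Let $E^+\subset E_1$ be the real spectral subspace of $\Phi$ for the eigenvalues of modulus at least $1$. By Lemma \ref{lem:Floquet} it is finite-dimensional and contains a fixed vector. So it suffices to show that $\dim E^+\le1$.

Each $\nu_0\in E^+$ extends to a solution $(\nu_t)_{t\le0}$ of the linearized equation that grows at most polynomially. Let $X$ be the process of Step 1 with $m=\gamma$; its law is $\Gamma_t$. Letting $s\to-\infty$ in \eqref{eq:lin} gives
\[
\la\nu_t,f\ra=\E[\nabla f(X_t)\cdot v_t],\qquad v_t=\int_{-\infty}^tJ_{u,t}Kh_u\dd u,\qquad h_t=\E v_t .
\]
In particular $h$ determines $\nu_0$. The process $w=v-h$ is centered, and
\begin{equation}\label{eq:hw}
\dot h=\delta\,\E[DF(X)v],\qquad\dot w=DG(X)w+\delta DF(X)h-\dot h=-Kw+\delta DF(X)v-\dot h .
\end{equation}

Fix $\eps>0$ smaller than $1$, than $\kappa$, and than half the Floquet contraction rate of $\alpha$. Suppose that $\nu_0\ne0$, and normalize so that $\sup_{t\le0}e^{\eps\delta t}|h_t|=1$. Since $w$ is centered, \eqref{eq:diss} gives $\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}\le-\kappa\delta\|w\|_{L^2}+C\delta|h|$. Hence $\|w_t\|_{L^2}\le Ce^{-\eps\delta t}$ and $|\dot h_t|\le C\delta e^{-\eps\delta t}$. Using \eqref{eq:diss} pathwise in \eqref{eq:hw} then gives $\|w_t\|_{L^4}\le Ce^{-\eps\delta t}$. So \eqref{eq:avg} applies to a multiple of $w$. Together with \eqref{eq:close}, it gives $\E[DF(X_t)w_t]=o(1)e^{-\eps\delta t}$.

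In the variable $s=tT_\alpha/T$, we obtain
\[
\frac{\mathrm dh}{\mathrm ds}=D\bar F(\alpha_s)h+o(1)e^{-\eps\delta t},\qquad\text{uniformly in }t\le0 .
\]
Decompose $h$ along the Floquet subspaces of $\alpha$. Integrate the stable part from $-\infty$ and the neutral part from $0$. If $h_0^c$ denotes the coordinate of $h_0$ along $\alpha_0'$, this gives $1\le C|h_0^c|+o(1)$. Therefore, for small $\delta$, the linear form $\nu_0\mapsto h_0^c$ is injective on $E^+$.
\end{proof}

\end{document}
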